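\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{oss}[defin]{Remark}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{teo}[defin]{Theorem}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tube}{\leftrightarrow}

\begin{document}

\begin{center}
{\large \textbf{THE VOLUMES OF ONE-CUSPED HYPERBOLIC 4-MANIFOLDS\\[2pt] WITH A GIVEN CUSP SECTION}}
\vspace{0.3in}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent ABSTRACT: With one exception, we decide which pairs of a volume and a cusp section belong to an orientable one-cusped hyperbolic $4$-manifold. Put $v_m=4\pi^2/3$. The $3$-torus and the half-turn manifold occur exactly at the even multiples of $v_m$, and the quarter-turn manifold exactly at the odd multiples. The Hantzsche--Wendt manifold occurs at every odd multiple other than possibly $v_m$, and at no even multiple. We realise the remaining pair, Hantzsche--Wendt section and minimal volume, by a non-orientable one-cusped manifold.

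\section{Introduction}

A complete finite-volume hyperbolic $4$-manifold $M$ has volume $\chi(M)\cdot v_m$, where $v_m=4\pi^2/3$, and Ratcliffe and Tschantz \cite{RT1} showed that every positive multiple of $v_m$ occurs. Their minimal volume examples have five or six cusps. It is natural to ask which volumes remain possible when there is a single cusp, and how the answer depends on the section of that cusp.

The first one-cusped example, of volume $4\cdot v_m$, is due to Kolpakov and Martelli \cite{KM}. Slavich \cite{S} found non-orientable manifolds with two cusps and volume $v_m$, and with one cusp and volume $2\cdot v_m$. Later Ratcliffe and Tschantz \cite{RT2} proved by a computer search that exactly four one-cusped manifolds arise by pairing the facets of the ideal $24$-cell. They have volume $v_m$, and they are non-orientable, as are their cusp sections.

There are six closed orientable flat $3$-manifolds \cite{W}. The manifolds $\G_1,\dots,\G_5$ are torus bundles with cyclic holonomy of order $1,2,3,4,6$ respectively, and the Hantzsche--Wendt manifold $\G_6$ has holonomy $\Z_2\oplus\Z_2$. Long and Reid \cite{LR} proved that neither $\G_3$ nor $\G_5$ is the cusp section of an orientable one-cusped hyperbolic $4$-manifold. Kolpakov and Slavich \cite{KS} realised $\G_1$ and $\G_2$ by orientable one-cusped manifolds of volume $2\cdot v_m$. Manifolds with several cusps, all of type $\G_4$ or all of type $\G_6$, are built in \cite{FKS,R,CR}. In section \ref{orientable} we prove the following.

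\begin{teo}\label{main}
Let $N$ be a closed orientable flat $3$-manifold and $n$ a positive integer, with $(N,n)\neq(\G_6,1)$. An orientable one-cusped hyperbolic $4$-manifold with cusp section $N$ and volume $n\cdot v_m$ exists if and only if
\begin{enumerate}
\item $N$ is $\G_1$ or $\G_2$, and $n$ is even; or
\item $N$ is $\G_4$ or $\G_6$, and $n$ is odd.
\end{enumerate}
\end{teo}

In particular, every volume of a hyperbolic $4$-manifold is the volume of an orientable one with a single cusp. The excluded pair $(\G_6,1)$ has the right parity, and we have not been able to decide whether an orientable manifold realises it. In section \ref{HW} we show that a non-orientable one does.

\begin{teo}\label{minimal}
The Hantzsche--Wendt manifold is the cusp section of a non-orientable one-cusped hyperbolic $4$-manifold of minimal volume $v_m$.
\end{teo}

Following \cite{KM,S}, we assemble copies of the $24$-cell into manifolds with geodesic boundary, and then glue the boundary so that all the cusps are concatenated. The use of symmetries of a hypersurface to merge cusps goes back to these papers and to the mutations of \cite{KS}. In our minimal volume examples the last gluings do not respect the facets of the $24$-cell, which is why they lie outside the classification of \cite{RT2}. All the verifications can be done by hand.

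\section{The ideal 24-cell, blocks and chambers}\label{prelim}

Let $\C$ be the convex hull of the points $\pm e_i\pm e_j\in\mathbb{R}^4$, $i\neq j$, regarded as an ideal polytope in the Klein model. It is right-angled, it has volume $v_m$, and its facets are regular ideal octahedra. As in \cite{KM,S}, the facets $x_i=\pm1$ are \emph{green}, and a facet $\pm x_1\pm x_2\pm x_3\pm x_4=2$ is \emph{red} or \emph{blue} according to whether the number of minus signs is even or odd. Every edge lies in one facet of each colour, and every vertex in two.

\subsection{Blocks and their cusps}

A \emph{block} is a complete finite-volume hyperbolic $4$-manifold with totally geodesic boundary. We call the cusps of its boundary \emph{ports}. In all our blocks the ports have torus sections and every cusp meets the boundary. The section of a cusp is then an interval bundle, of one of two kinds. If it is a product, the cusp joins two ports $\alpha$ and $\beta$; we call it a \emph{tube} and write $\alpha\tube\beta$. If it is twisted, the cusp has only one port and, as in \cite{S}, it is called \emph{mute}.

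We may glue two boundary components by an isometry, or one component to itself by an isometric involution without fixed points. Choose the cusp sections so that all ports have the same area; then the gluings match them. Once the whole boundary is glued we have a complete hyperbolic manifold, and each of its cusps is a chain of cusps of blocks. A chain is either a \emph{cycle}, whose section is a torus bundle, or a \emph{path}, whose section is a union of two twisted interval bundles. A path ends at a mute cusp or at a port preserved by a gluing involution.

The next lemma contains the ``only if'' part of Theorem \ref{main}. It will also identify most of our cusp sections.

\begin{lemma}\label{parity}
Let $M$ be an orientable one-cusped hyperbolic $4$-manifold with cusp section $N$. If $\chi(M)$ is even, then $N$ is $\G_1$ or $\G_2$. If $\chi(M)$ is odd, then $N$ is $\G_4$ or $\G_6$. Moreover, a cycle never has section $\G_6$, and a path in $M$ has section $\G_2$ or $\G_6$.
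\end{lemma}

\begin{proof}
Long and Reid \cite{LR} proved that the signature of $M$ is $\sigma=-\eta(N)$. By \cite{O} (see also \cite[\S2]{KRT}), the $\eta$-invariants of $\G_1,\dots,\G_6$ are $0,\,0,\,\pm\frac23,\,\pm1,\,\pm\frac43,\,0$. Thus $\G_3$ and $\G_5$ are excluded, and $\sigma$ is odd exactly when $N=\G_4$.

Let $X$ be the compact manifold with interior $M$, and use real coefficients. As $N=\partial X$ is connected, the sequence
\[0\to H_3(X)\to H_3(X,N)\to H_2(N)\to H_2(X)\]
is exact. The image of the last map is the radical of the intersection form, and by duality its dimension is $b_1(N)-b_1(X)+b_3(X)$. Modulo $2$, the sum of this number and $\sigma$ is $b_2(X)$. Therefore
\[\chi(M)\equiv 1+\sigma+b_1(N)\pmod 2 .\]
The first Betti numbers of $\G_1,\G_2,\G_4,\G_6$ are $3,1,1,0$, and the first two claims follow.

The fundamental group of a torus in the chain acts on $\mathbb{R}^3$ by translations. So the holonomy of a cycle is cyclic. In an orientable manifold both ends of a path are interval bundles over Klein bottles, so the holonomy of a path is generated by two elements of order two.
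\end{proof}

\subsection{Chambers}\label{chambers}

Let $T\subset\mathbb{H}^4$ be a finite-volume Coxeter polytope with some distinguished \emph{green} facets, which are pairwise disjoint and orthogonal to all the facets they meet. The other facets are the \emph{walls}. We use the same letter for a wall and its reflection. Let $W$ be the group generated by the walls, and call a set $J$ of walls \emph{spherical} if $\langle J\rangle$ is finite.

Suppose that $W$ acts transitively on a finite set $\Omega$, and that $\langle J\rangle$ acts freely for every spherical $J$. Take a copy $T_\omega$ of $T$ for each $\omega\in\Omega$, and glue $T_\omega$ to $T_{s\omega}$ along each wall $s$ by the identity. Every element of finite order in $W$ is conjugate into some finite $\langle J\rangle$, so the stabilisers of the action are torsion-free and the result is a block. We read its structure from the action as follows.
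\begin{enumerate}
\item The boundary components over a green facet are the orbits of the walls that meet this facet. The cusps over an ideal vertex are the orbits of the walls through this vertex. The ports are the orbits of the walls with both properties.
\item An orientation is a function $\Omega\to\Z_2$ whose value is changed by every wall.
\item Let $F,F'$ be green facets that are tetrahedra, bounded by the sets of walls $J,J'$. An isomorphism $\tau\colon J\to J'$ of Coxeter diagrams comes from an isometry $F\to F'$. Hence a permutation $\varphi$ of $\Omega$ with $\varphi s=\tau(s)\varphi$ for all $s\in J$ induces an isometry from the boundary over $F$ to the boundary over $F'$.
\item If in (3) we have $F=F'$ and the isometry fixes a point, then $\varphi\omega\in\langle K\rangle\omega$ for some $\omega$ and some $\tau$-invariant spherical set $K\subset J$. Indeed, take for $K$ the set of walls containing the point.
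\end{enumerate}
Our polytopes $T$ will be cut out of $\C$ by mirrors of its symmetry group. A mirror that meets a facet of $\C$ makes an angle $\pi/2$ with it if the reflection preserves the facet, and an angle $\pi/4$ if the reflection sends the facet to an adjacent one. This determines their diagrams.

\subsection{The six-chain link}

Colour the faces of a regular ideal octahedron $\mathcal{O}$ red and blue like a checkerboard. Double $\mathcal{O}$ along the red faces, and double the result along the blue faces. We obtain the complement $L$ of the minimally twisted six-chain link \cite[\S1.1]{KM}. Its six cusps correspond to the vertices of $\mathcal{O}$, so they form three pairs of \emph{opposite} cusps.

Call a bijection between the cusps of two copies of $L$ \emph{admissible} if it preserves opposite pairs. Every symmetry of $\mathcal{O}$ extends to $L$, and the reflection in the red faces fixes each cusp and reverses the orientation. Hence \emph{every admissible bijection is induced by an isometry, which we may choose either to preserve or to reverse the orientation}.

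\begin{lemma}\label{recognise}
Let $\Delta$ be the Coxeter tetrahedron whose diagram is the path $r_0,r_1,r_2,r_3$ with all labels $4$. Suppose that its reflection group acts transitively on $64$ points, so that
\[(r_1r_2)^2=(r_2r_3)^2,\qquad (r_0r_1)^2\text{ and }(r_1r_2)^2\text{ commute with every }r_i .\]
Then the corresponding gluing of $64$ copies of $\Delta$ is isometric to $L$. The orbits of $\langle r_0,r_1,r_2\rangle$ are two opposite cusps. The orbits of $\langle r_1,r_2,r_3\rangle$ are the other four, and $(r_0r_1)^2$ sends each of these four to its opposite.
\end{lemma}

\begin{proof}
Impose the displayed relations on the reflection group. The quotient has abelianisation of order at most $16$ and commutator subgroup of order at most $4$. So a transitive action on $64$ points is the regular action of the quotient, and is unique up to isomorphism. It is therefore enough to check the statements for $L$.

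Write $\mathcal{O}$ as $|y_1|+|y_2|+|y_3|\leq1$. The region $y_1\geq y_2\geq0$, $y_3\geq0$ is a copy of $\Delta$, where $r_0,r_1,r_3$ are $y_1=y_2$, $y_2=0$, $y_3=0$, and $r_2$ lies in a face of $\mathcal{O}$. This divides $L$ into $64$ copies of $\Delta$. The element $(r_0r_1)^2$ rotates all four octahedra by $\pi$ about the $y_3$-axis. Both $(r_1r_2)^2$ and $(r_2r_3)^2$ act as the product of the reflections in the red and in the blue faces. These are isometries of $L$ that preserve the names of the walls, so they commute with every $r_i$. Finally, $r_0,r_1,r_2$ meet at the vertex $(0,0,1)$, and $r_1,r_2,r_3$ meet at $(1,0,0)$.
\end{proof}

\section{Orientable one-cusped 4-manifolds of every volume}\label{orientable}

We prove Theorem \ref{main} with four blocks, all bounded by copies of $L$.

\subsection{Two blocks of minimal volume}

Let $T$ be the part of $\C$ where $x_1\geq x_2\geq0$ and $x_3\geq x_4\geq0$. It has volume $v_m/64$. Its walls are
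\[s_0\colon x_1=x_2,\quad s_1\colon x_2=0,\quad s_2\colon x_1+x_2+x_3+x_4=2,\quad s_3\colon x_4=0,\quad s_4\colon x_3=x_4,\]
and their diagram is the path $s_0,\dots,s_4$ with all labels $4$. There are two green facets: $x_1=1$ meets $s_1,\dots,s_4$, and $x_3=1$ meets $s_0,\dots,s_3$. We denote the parts of the boundary over them by $\partial_1$ and $\partial_2$. The ideal vertex $e_1+e_2$ lies on $s_0,s_2,s_3,s_4$, the vertex $e_1+e_3$ on $s_1,s_2,s_3$, and the vertex $e_3+e_4$ on $s_0,s_1,s_2,s_4$.

Let $G=\langle p,q\mid p^2=q^2=(pq)^4=1\rangle$, with central involution $z=(pq)^2$. Fix $\theta\in\{z,q\}$, and define involutions of $\Omega=G\times G$ by
\begin{gather*}
s_0(g,h)=(pg,h),\qquad s_1(g,h)=(qg,h),\qquad s_2(g,h)=(pgq,\,ph\theta),\\
s_3(g,h)=(g,qh),\qquad s_4(g,h)=(g,ph).
\end{gather*}
We call the resulting space $\A$ if $\theta=z$, and $\A'$ if $\theta=q$. Once collars of the boundary components of a block have been oriented, we say that a tube is \emph{coherent} if the orientations at its two ends extend over it.

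\begin{prop}\label{blockA}
The spaces $\A$ and $\A'$ are blocks of volume $v_m$. In each of them, $\partial_1$ and $\partial_2$ are copies of $L$. The opposite pairs of ports on $\partial_i$ can be named $u_i^\pm,v_i^\pm,w_i^\pm$ so that the cusps are the following six tubes:
\begin{align*}
\A&:\qquad w_1^\pm\tube w_2^\pm,\qquad u_1^\pm\tube v_1^\pm,\qquad u_2^+\tube u_2^-,\qquad v_2^+\tube v_2^-;\\
\A'&:\qquad w_1^\pm\tube w_2^\pm,\qquad u_1^\pm\tube v_1^\pm,\qquad u_2^\pm\tube v_2^\pm.
\end{align*}
The block $\A$ is orientable. The collars of $\A'$ can be oriented so that exactly five of its tubes are not coherent.
\end{prop}

\begin{proof}
The involution $s_2$ commutes with $s_0$ and $s_4$, and
\begin{equation}\label{squares}
(s_0s_1)^2=(s_1s_2)^2\colon(g,h)\mapsto(zg,h),\qquad (s_2s_3)^2=(s_3s_4)^2\colon(g,h)\mapsto(g,zh).
\end{equation}
So we have an action of $W$, and the two permutations in \eqref{squares} commute with it.

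The maximal spherical sets are $\{s_0,s_1,s_3,s_4\}$, $\{s_0,s_2,s_3\}$, $\{s_1,s_2,s_4\}$ and $\{s_0,s_2,s_4\}$. The first generates the left regular action of $G\times G$. Consider a non-trivial element of one of the other three groups. If it involves $s_2$ an even number of times, it is a non-trivial left multiplication, by \eqref{squares}. Otherwise it acts on one of the two factors as $g\mapsto p^jgq$ or $h\mapsto p^jh\theta$. Such a map has no fixed point, because neither $q$ nor $z$ is conjugate to a power of $p$. Thus $\A$ and $\A'$ are blocks, each made of $64$ copies of $T$.

The group $\langle s_0,\dots,s_3\rangle$ contains all left multiplications by $G\times\langle q,z\rangle$, and $s_2$ exchanges the two cosets of this subgroup. So it is transitive on $\Omega$, and likewise $\langle s_1,\dots,s_4\rangle$ is transitive. By \eqref{squares}, Lemma \ref{recognise} applies to $\partial_1$ with $(r_0,\dots,r_3)=(s_1,s_2,s_3,s_4)$, and to $\partial_2$ with $(r_0,\dots,r_3)=(s_3,s_2,s_1,s_0)$. On both components the two orbits of $\langle s_1,s_2,s_3\rangle$ are opposite ports. This gives the tubes $w_1^\pm\tube w_2^\pm$.

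The remaining ports of $\partial_2$ are the orbits of $\langle s_0,s_1,s_2\rangle$, that is, the four sets $[h]=G\times\{h,ph\theta\}$. The port opposite to $[h]$ is $[hz]$, and $s_4$ joins $[h]$ to $[ph]=[h\theta]$. If $\theta=z$, this is the opposite port. If $\theta=q$, it is neither $[h]$ nor $[hz]$, because $h$, $phq$, $hz$ and $phzq$ have lengths of one parity and $hq$ has the other. In that case the two tubes are $[h]\tube[hq]$ and $[hz]\tube[hzq]$. The argument for $\partial_1$ is the same as for $\theta=q$, with the two factors exchanged.

Let $|g|_p,|g|_q\in\Z_2$ count the letters $p$ and $q$ in $g$. For $\theta=z$, the function $|g|_p+|g|_q+|h|_p+|h|_q$ is an orientation. For $\theta=q$, the involution $s_2$ changes all four counts, so
\[o_1=|g|_q+|h|_p+|h|_q\qquad\text{and}\qquad o_2=|g|_p+|g|_q+|h|_q\]
orient the collars of $\partial_1$ and $\partial_2$. Since $s_0$ preserves $o_1$ and $s_4$ preserves $o_2$, the four tubes over $e_1+e_2$ and $e_3+e_4$ are not coherent. The function $o_1+o_2$ is constant on each orbit of $\langle s_1,s_2,s_3\rangle$ and takes both values. So exactly one of the other two tubes is coherent.
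\end{proof}

\subsection{Two blocks of twice the minimal volume}

Take two copies of $\C$ with opposite orientations, and let $\rho$ exchange them by the identity. Let $\mu$ be one of two further involutions of their disjoint union:
\begin{enumerate}
\item the composition of $\rho$ with $x\mapsto-x$;
\item the map $(x_1,x_2,x_3,x_4)\mapsto(x_2,x_1,-x_3,-x_4)$ on each copy.
\end{enumerate}
In both cases $\rho$ and $\mu$ commute, reverse the orientation and preserve the colours. The group $\Gamma=\langle\rho,\mu\rangle\cong\Z_2\oplus\Z_2$ acts freely on the set of facets. Glue the red facets by $\rho$ and the blue facets by $\mu$. We call the result $\D$ in the first case and $\B$ in the second. The space $\D$ is a two-fold quotient of the block of \cite{KM}, and an orientable variant of the one used in \cite[\S4]{S}.

Every triangle between a red and a blue facet belongs to a cycle of length four with trivial return map, and every edge lies in a green facet. The gluings also match the symmetric horosections of $\C$. So $\D$ and $\B$ are orientable blocks of volume $2\cdot v_m$. Each $\Gamma$-orbit of green facets is an octahedron doubled along its red and then its blue faces, so it forms a copy of $L$. The cusps are the $\Gamma$-orbits of vertices. If a boundary component $X$ is represented by the facet $x_i=\varepsilon$, we write $X(\pm j)$ for its port at the vertex $\varepsilon e_i\pm e_j$. The ports $X(+j)$ and $X(-j)$ are opposite.

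\begin{prop}\label{blockD}
There is an orientable block $\D_0$ of volume $2\cdot v_m$, bounded by two copies of $L$, whose cusps are six tubes that induce an admissible bijection between the two components.
\end{prop}

\begin{proof}
The block $\D$ has boundary components $X_1,\dots,X_4$, represented by the facets $x_i=1$. Its cusps are the twelve tubes $X_i(\pm j)\tube X_j(\pm i)$. Glue $X_3$ to $X_4$, compatibly with the orientation, by
\[X_3(\pm1)=X_4(\pm3),\qquad X_3(\pm4)=X_4(\pm2),\qquad X_3(\pm2)=X_4(\pm1).\]
The twelve tubes fall into the six chains
\begin{gather*}
X_1(\pm2)\tube X_2(\pm1),\qquad X_1(\pm4)\tube X_4(\pm1)=X_3(\pm2)\tube X_2(\pm3),\\
X_1(\pm3)\tube X_3(\pm1)=X_4(\pm3)\tube X_3(\pm4)=X_4(\pm2)\tube X_2(\pm4).\qedhere
\end{gather*}
\end{proof}

\begin{prop}\label{blockB}
There is an orientable block $\B_0$ of volume $2\cdot v_m$, bounded by two copies $Q$ and $S$ of $L$. Its cusps are two mute cusps, at $Q(-2)$ and $S(+3)$, and the five tubes
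\begin{gather*}
Q(+2)\tube S(-3),\qquad Q(+3)\tube S(+1),\qquad Q(-3)\tube S(+2),\\
Q(+4)\tube S(-1),\qquad Q(-4)\tube S(-2).
\end{gather*}
\end{prop}

\begin{proof}
The block $\B$ has boundary components $P,Q,R,S$, represented by the facets $x_1=1$, $x_1=-1$, $x_3=1$, $x_4=1$. The vertices $\pm(e_1+e_2)$ are fixed by $\mu$, which exchanges the two green facets through each of them. They give mute cusps at $P(+2)$ and $Q(-2)$. The other vertices give eleven tubes:
\[
\begin{array}{llll}
P(+3)\tube R(+1), & P(-3)\tube R(+2), & Q(+3)\tube R(-1), & Q(-3)\tube R(-2),\\
P(+4)\tube S(+1), & P(-4)\tube S(+2), & Q(+4)\tube S(-1), & Q(-4)\tube S(-2),\\
P(-2)\tube Q(+2), & R(+4)\tube S(+3), & R(-4)\tube S(-3). &
\end{array}
\]
For instance, the vertex $e_1-e_3$ gives the port $P(-3)$. It also lies in the facet $x_3=-1$, and $\mu$ carries it to the vertex $e_2+e_3$ of the facet $x_3=1$, which is $R(+2)$.

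Glue $P$ to $R$, compatibly with the orientation, by
\[P(\pm2)=R(\pm4),\qquad P(\pm3)=R(\mp1),\qquad P(\pm4)=R(\pm2).\]
The mute cusp at $P(+2)$ is prolonged to $S(+3)$. The tubes at $Q(\pm4)$ are unaffected, and the others form the chains
\begin{gather*}
Q(+2)\tube P(-2)=R(-4)\tube S(-3),\qquad Q(-3)\tube R(-2)=P(-4)\tube S(+2),\\
Q(+3)\tube R(-1)=P(+3)\tube R(+1)=P(-3)\tube R(+2)=P(+4)\tube S(+1).\qedhere
\end{gather*}
\end{proof}

\subsection{Gluing the boundary components}

We first treat the three sections that are determined by Lemma \ref{parity}. Let $\psi$ be the admissible bijection from the ports of $\partial_2$ to those of $\partial_1$ given by
\[w_2^\pm\mapsto u_1^\pm,\qquad u_2^\pm\mapsto v_1^\pm,\qquad v_2^\pm\mapsto w_1^\pm .\]

\begin{prop}\label{three}
For every $k\geq0$ there are orientable one-cusped hyperbolic $4$-manifolds with
\begin{enumerate}
\item cusp section $\G_4$ and volume $(2k+1)\cdot v_m$;
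\item cusp section $\G_2$ and volume $(2k+2)\cdot v_m$;
\item cusp section $\G_6$ and volume $(2k+3)\cdot v_m$.
\end{enumerate}
\end{prop}

\begin{proof}
All the gluings in this proof are chosen to be compatible with the orientations. We begin with $k=0$.

(1) Glue the two boundary components of $\A$ according to $\psi$. The six tubes form one cycle:
\[w_1^+\tube w_2^+=u_1^+\tube v_1^+=u_2^+\tube u_2^-=v_1^-\tube u_1^-=w_2^-\tube w_1^-=v_2^-\tube v_2^+=w_1^+ .\]

(2) Glue the two boundary components of $\B_0$ by $Q(\pm2)=S(\pm2)$, $Q(\pm3)=S(\mp1)$ and $Q(\pm4)=S(\pm3)$. All five tubes lie on the path between the two mute cusps:
\begin{multline*}
S(+3)=Q(+4)\tube S(-1)=Q(+3)\tube S(+1)=Q(-3)\tube S(+2)\\
=Q(+2)\tube S(-3)=Q(-4)\tube S(-2)=Q(-2).
\end{multline*}

(3) Glue $\A$ to $\B_0$ by identifying $u_1^\pm,v_1^\pm,w_1^\pm$ with $Q(\pm2),Q(\pm4),Q(\pm3)$, and $u_2^\pm,v_2^\pm,w_2^\pm$ with $S(\pm1),S(\pm2),S(\pm3)$. The path between the two mute cusps uses the tubes of $\A$ and of $\B_0$ alternately, and it contains all eleven:
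\begin{multline*}
S(+3)\tube Q(+3)\tube S(+1)\tube S(-1)\tube Q(+4)\tube Q(+2)\\
\tube S(-3)\tube Q(-3)\tube S(+2)\tube S(-2)\tube Q(-4)\tube Q(-2).
\end{multline*}

For $k>0$, undo one of the gluings and insert $k$ copies of $\D_0$ in series. By Proposition \ref{blockD}, the new gluings can be chosen so that the inserted tubes connect the ports exactly as the old gluing did. The manifold is still orientable and its only cusp is still a cycle in case (1) and a path in cases (2) and (3). Its volume has grown by $2k\cdot v_m$. Lemma \ref{parity} now shows that the sections are $\G_4$, $\G_2$ and $\G_6$.
\end{proof}

Lemma \ref{parity} cannot tell whether a cycle has section $\G_1$ or $\G_2$. We obtain the $3$-torus by passing to a double cover.

\begin{prop}\label{torus}
For every $n\geq1$ there is a one-cusped hyperbolic $4$-manifold of volume $n\cdot v_m$ whose cusp section is a non-orientable torus bundle. Its orientation cover has volume $2n\cdot v_m$ and one cusp, with section $\G_1$.
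\end{prop}

\begin{proof}
If $n$ is odd, take $n$ copies of $\A'$. If $n$ is even, take $n-1$ copies of $\A'$ and one of $\A$. Order the blocks cyclically, and glue the component $\partial_2$ of each block to the component $\partial_1$ of the next according to $\psi$.

Consider one of these gluings, together with the four tubes that have both ends on it. If the first of the two blocks is $\A'$, these tubes form the two chains
\[w_2^\pm=u_1^\pm\tube v_1^\pm=u_2^\pm\tube v_2^\pm=w_1^\pm .\]
If it is $\A$, they connect $w_2^+$ to $w_2^-$ and $w_1^+$ to $w_1^-$. So for even $n$ all the tubes form one cycle. For odd $n$ they form two cycles, one for each sign. We merge them by sending $v_2^\pm$ to $w_1^\mp$ in one of the gluings, which is still admissible.

Orient the collars of $\A'$ as in Proposition \ref{blockA}, and those of $\A$ by an orientation of $\A$. Choose every gluing to be compatible with these orientations. The number of copies of $\A'$ is odd, so the cycle passes through an odd number of tubes that are not coherent. Its section is therefore the mapping torus of an orientation-reversing isometry of a flat torus. The square of such an isometry is a translation. Hence the orientation cover of the section, which is the section of the only cusp upstairs, is a $3$-torus.
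\end{proof}

Theorem \ref{main} follows from Lemma \ref{parity} and Propositions \ref{three} and \ref{torus}.

\begin{oss}
In the tessellation of $\partial\A$ by green facets of $\C$, the ports $w_i^\pm$ consist of eight squares each and the other ports of two. No isometry inducing $\psi$ can preserve this tessellation. It preserves instead the one provided by Lemma \ref{recognise}.
\end{oss}

\section{A minimal volume 4-manifold with one Hantzsche--Wendt cusp}\label{HW}

To prove Theorem \ref{minimal} we use a larger chamber. Let $T'$ be the part of $\C$ where $x_1\geq x_2\geq0$ and $x_3\geq0$. It has volume $v_m/16$, and its walls are
\[a\colon x_2=0,\qquad c\colon x_3=0,\qquad m\colon x_1=x_2,\qquad b,d\colon x_1+x_2+x_3\pm x_4=2 .\]
Their diagram consists of the cycle $a,b,c,d$ and one more edge joining $a$ to $m$, with all labels $4$. The green facets are four tetrahedra:
\[
\begin{array}{c|cccc}
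\text{facet} & F_1\colon x_1=1 & F_3\colon x_3=1 & F_+\colon x_4=1 & F_-\colon x_4=-1\\ \hline
\text{walls} & a,b,c,d & a,b,d,m & m,a,b,c & m,a,d,c
\end{array}
\]
The six ideal vertices, with the facets through them, are:
\[
\begin{array}{c|cccccc}
\text{vertex} & e_1+e_2 & e_1+e_3 & e_3+e_4 & e_1-e_4 & e_1+e_4 & e_3-e_4\\ \hline
\text{walls} & b,c,d,m & d,a,b & m,a,b & c,d,a & a,b,c & d,a,m\\
\text{green} & F_1 & F_1,F_3 & F_3,F_+ & F_-,F_1 & F_1,F_+ & F_-,F_3
\end{array}
\]
Let $\Omega=\mathbb{F}_2^4$. For $\omega=(x,y,t,k)$ we put
\begin{align*}
a\omega&=(y,\,x,\,t+1,\,k), & b\omega&=(x+1,\,y,\,t,\,k+t),\\
c\omega&=(x,\,y,\,t+1,\,k+1), & d\omega&=(x+t,\,y+t+1,\,t,\,k+t+1),\\
m\omega&=(x,\,y+1,\,t,\,k).
\end{align*}

\begin{prop}
These involutions define an orientable block $\mathcal{Z}$ of volume $v_m$.
\end{prop}

\begin{proof}
For a fixed value of $t$, the maps $b,d,m$ are three independent translations. So they commute and generate a group of order $8$ acting freely. Also, $c$ commutes with $a$ and with $m$. The squares of the remaining products are translations:
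\[(ab)^2=(cd)^2=(1,1,0,1),\qquad (bc)^2=(da)^2=(0,0,0,1),\qquad (am)^2=(1,1,0,0).\]
Thus the Coxeter relations hold.

Besides $\{b,d,m\}$, the maximal spherical sets are $\{a,b\}$, $\{a,d\}$, $\{a,c,m\}$, $\{b,c,m\}$ and $\{c,d,m\}$. The first two generate dihedral groups whose generators and central involution have no fixed points, so they act freely. Each of the last three generates a group of order $16$ which is transitive by the formulas above, and hence acts freely. Finally, the function $x+y+t$ is an orientation.
\end{proof}

\subsection{Gluing the boundary components}

Write $\delta=x+y$ and $\lambda=\delta(t+1)+1$. Define three permutations of $\Omega$ by
\begin{align*}
\varphi(x,y,t,k)&=(x+k+t,\ x+k+1,\ x+y+1,\ y),\\
\gamma(x,y,t,k)&=(x+\lambda,\ y+\lambda,\ t,\ k+\delta+t),\\
\beta(x,y,0,k)&=(x+y+k+1,\ k,\ 1,\ x),\qquad \beta(x,y,1,k)=(k,\ x+y+k+1,\ 0,\ y).
\end{align*}

\begin{prop}\label{gluings}
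The map $\varphi$ induces an isometry from the boundary of $\mathcal{Z}$ over $F_+$ to the boundary over $F_-$. The maps $\gamma$ and $\beta$ induce isometric involutions without fixed points of the boundary over $F_1$ and over $F_3$ respectively. The one induced by $\gamma$ preserves the orientation.
\end{prop}

\begin{proof}
Substitution shows that $\gamma^2=\beta^2=1$ and
\begin{equation}\label{conj}
\begin{gathered}
\varphi m=c\varphi,\qquad \varphi a=d\varphi,\qquad \varphi b=a\varphi,\qquad \varphi c=m\varphi,\\
\gamma a=c\gamma,\qquad \gamma b=d\gamma,\qquad\qquad \beta a=a\beta,\qquad \beta b=b\beta,\qquad \beta d=m\beta .
\end{gathered}
\end{equation}
These permutations of the walls are isomorphisms of diagrams, so we obtain the three isometries from item (3) of section \ref{chambers}. We exclude fixed points by item (4).

For $\gamma$, the maximal invariant spherical sets are $\{a,c\}$ and $\{b,d\}$. As $\gamma$ preserves $x+y+t$, it is enough to show that $\gamma\omega$ differs from $\omega$, $ac\,\omega$ and $bd\,\omega$. We have
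\[ac\,\omega=\omega+(\delta,\delta,0,1),\qquad bd\,\omega=\omega+(t+1,t+1,0,1).\]
If $\delta=t$, then $\gamma\omega=\omega+(1,1,0,0)$. If $\delta=t+1$, then $\gamma\omega=\omega+(t,t,0,1)$. In both cases $\gamma\omega$ is none of the three points. The symmetry of $F_1$ that underlies $\gamma$ is a half-turn and $\gamma$ preserves $x+y+t$, so the involution preserves the orientation.

For $\beta$, the maximal invariant spherical sets are $\{b,d,m\}$ and $\{a,b\}$. The first preserves $t$. The second preserves the function equal to $k+y$ when $t=0$ and to $k+x$ when $t=1$. The map $\beta$ changes both functions at every point.
\end{proof}

\begin{prop}
Let $\mathcal{M}$ be obtained by gluing the boundary of $\mathcal{Z}$ with $\varphi$, $\gamma$ and $\beta$. Then $\mathcal{M}$ is a non-orientable hyperbolic $4$-manifold of volume $v_m$. It has one cusp, with section $\G_6$.
\end{prop}

\begin{proof}
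By Proposition \ref{gluings}, $\mathcal{M}$ is a hyperbolic manifold of volume $v_m$. It is non-orientable because $\gamma$ preserves the orientation of the boundary.

The group $\langle b,c,d\rangle$ is transitive on $\Omega$. So over $e_1+e_2$ there is only one port, and it belongs to a mute cusp. By \eqref{conj}, the gluings carry its triple of walls along the sequence
\[(b,c,d)\xrightarrow{\ \gamma\ }(d,a,b)\xrightarrow{\ \beta\ }(m,a,b)\xrightarrow{\ \varphi\ }(c,d,a)\xrightarrow{\ \gamma\ }(a,b,c)\xrightarrow{\ \varphi\ }(d,a,m).\]
Each triple is therefore transitive, and there is exactly one tube over each of the other five ideal vertices of $T'$. Comparing the sequence with the table of vertices, we see that it runs through these five tubes in turn. It ends at the port $(d,a,m)$ over $F_3$, which $\beta$ preserves. Hence $\mathcal{M}$ has one cusp, and this cusp is a path. Its two ends are the twisted interval bundles defined by the involution $m$ of the first port and the involution $\beta$ of the last.

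Each port is a torus made of $16$ right isosceles triangles. Develop it in the plane, starting from the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$. The translations of the triangle group form the lattice $(2\Z)^2$, and the lattice of the port has index two in it. If the latter contains $(2,0)$, it is generated by $(2,0)$ and $(0,4)$.

For the first port, start from $\omega=(0,0,1,0)$, with $d$ on the line $X=0$, $b$ on $Y=0$ and $c$ on the hypotenuse. Then $cbc$ and $cdc$ are the reflections in $X=1$ and $Y=1$. Since $cbc\,\omega=d\omega$, the lattice contains $(2,0)$. Since $m\omega=(cdc)\,d\,b\,\omega$, the involution $m$ is
\[(X,Y)\mapsto(-X,\ Y-2).\]
It is a glide reflection along the long side of the $2\times4$ rectangle.

For the last port, start from $\omega=(0,0,0,0)$, with $m$ on $X=0$, $d$ on $Y=0$ and $a$ on the hypotenuse. Since $ada\,\omega=m\omega$, the lattice again contains $(2,0)$. The map $\beta$ exchanges the two legs, and $\beta\omega=a\,m\,\omega$ is reached by crossing first $m$ and then $a$. So $\beta$ is the composition of $(X,Y)\mapsto(Y,X)$, the reflection in $X+Y=1$ and the reflection in $X=0$, in this order. This gives
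\[(X,Y)\mapsto(X-1,\ 1-Y),\]
a glide reflection along the short side.

The path identifies the two ports by an isometry, which sends the short direction to the short direction. The holonomy of the cusp section is therefore generated by $\mathrm{diag}(-1,1,-1)$ and $\mathrm{diag}(1,-1,-1)$. The section is orientable with holonomy $\Z_2\oplus\Z_2$, so it is $\G_6$.
\end{proof}

This proves Theorem \ref{minimal}.

\begin{oss}
By Theorems \ref{main} and \ref{minimal}, for every odd $n$ the Hantzsche--Wendt manifold is the cusp section of a one-cusped hyperbolic $4$-manifold of volume $n\cdot v_m$. Only the existence of an orientable example with $n=1$ is left open. By \cite{RT2}, such an example cannot come from a pairing of the facets of the $24$-cell.
\end{oss}

\end{document}
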